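\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=0.9in]{geometry}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\E}{\mathbf E}
\newcommand{\bs}{\mathbf s}
\newcommand{\wY}{\widetilde Y}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Def}{\operatorname{def}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\SL}{\mathrm{SL}}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}
\title{Generic and Overdetermined Systems of Equations on Reductive Groups in Every Characteristic}
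\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a connected reductive group over an algebraically closed field of characteristic $p\ge0$, and let $E_1,\ldots,E_k$ be $G\times G$-invariant linear series on $G$. We give a closed formula for the Euler characteristic of the zero set of a generic consistent system $s_1=\ldots=s_k=0$ with $s_i\in E_i$. Nothing is assumed about $p$ or about the series, and the collection may be overdetermined. For $p>0$ the answer is not determined by the weight polytopes. It involves $p$-adic absolute values of determinants of weights, and one further polytope for each root. We derive it from an exact formula for the degree of the $L$-function of a generic exponential sum of matrix coefficients on $G$. This formula holds for all representations and all primes, including those for which no non-degenerate function exists.
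\end{abstract}

\tableofcontents

\section{Introduction}
Let $G$ be a connected reductive group of dimension $n$ over an algebraically closed field $\Bbbk$ of characteristic $p\geq0$. For a finite dimensional representation $\rho:G\to \mathrm{GL}(V)$, let $E_V$ be the space of its matrix coefficients $f_c=c\circ\rho$, where $c\in\End(V)^*$. Every $G\times G$-invariant linear series on $G$ has this form. Non-zero representations $V_1,\ldots,V_k$ give rise to systems
\[
s_1=\ldots=s_k=0,\qquad \bs=(s_1,\ldots,s_k)\in\E=E_{V_1}\times\ldots\times E_{V_k}.
\]
The closure $R\subset\E$ of the set of systems which have a root in $G$ is irreducible. Following \cite{Mon}, we call $R$ the \emph{consistency variety}, and call the collection \emph{overdetermined} if $R\neq\E$. We want to know the discrete invariants of the zero set $Z_\bs$ for generic $\bs\in R$. Throughout, $\chi$ is the Euler characteristic with compact supports and coefficients in $\Lambda=\overline{\mathbb Q}_\ell$, $\ell\ne p$. Tate twists are omitted.

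\smallskip\noindent
{\bf Newton polyhedra theory in characteristic zero.} For a complex torus, Khovanskii \cite{Kh78} expressed the Euler characteristic of a generic complete intersection through mixed volumes. For complex reductive groups, the number of roots was found by Kazarnovskii and Brion \cite{Kaz,Bri89}, the Euler characteristic by Kiritchenko \cite{Kir06,Kir07}, and the genus by Kaveh and Khovanskii \cite{KK}. Monin \cite{Mon} showed how to reduce an overdetermined collection to a generically consistent one, so that these results apply to it.

\smallskip\noindent
{\bf Positive characteristic and exponential sums.} The computations above use the transversality of a generic system to all strata of a compactification. In characteristic $p$ transversality fails, wild ramification appears, and the classical formulas give wrong answers.

The same difficulty is familiar for exponential sums. Let $\cL_\psi(f)$ be the Artin--Schreier sheaf of a function $f$ and a non-trivial character $\psi$ of $\mathbb F_p$. On a torus, Adolphson and Sperber \cite{AS} and Denef and Loeser \cite{DL} computed $\chi(\cL_\psi(f))$ for Newton non-degenerate $f$. For a given support and a given prime there may be no such $f$. Rojas-Le\'on \cite{RL} gives a condition on $p$ which excludes this, and an example where the volume formula fails. On a reductive group, Fu and Li \cite{FL} and Fu, Li and Liu \cite{FLL} bound the dimension of the cohomology from above by a Kazarnovskii integral. They assume that $V$ lifts to characteristic zero and that $f$ is non-degenerate. We find the exact generic value without either assumption.

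\smallskip\noindent
{\bf Formulation of the results.} Fix a maximal torus $T$ of rank $r$ in a Borel subgroup of $G$. Let $M$ be its character lattice, $\Phi$ the root system, $W$ the Weyl group, and $C\subset M_{\mathbb R}^*$ the dominant chamber. Let $\pi_\lambda$ be the projection of $V$ onto the weight space $V_\lambda$. For a root subgroup $u_\beta:\mathbb G_a\to G$ write $\rho(u_\beta(z))=\sum_jz^je_\beta^{(j)}$, and put
\[
b_\beta(\lambda,j)=\pi_\lambda e_\beta^{(j)}\quad(\beta>0),\qquad b_\beta(\lambda,j)=e_\beta^{(j)}\pi_\lambda\quad(\beta<0).
\]
The \emph{root polytope} $\Delta_\beta$ is the convex hull of $0$ and of the points $\lambda/j$ with $j\ge1$ and $b_\beta(\lambda,j)\ne0$. For $w\in M_{\mathbb R}^*$ define
\[
h_\beta(w)=\max_{\lambda\in\Delta_\beta}\langle w,\lambda\rangle,\qquad
P(w)=\max_{a_1,\ldots,a_r}\ |\det(a_1,\ldots,a_r)|_p\prod_{i=1}^r\max(\langle w,a_i\rangle,0).
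\]
Here $a_1,\ldots,a_r$ run over the weights of $V$, and $|\cdot|_p$ is the $p$-adic absolute value (the trivial one if $p=0$). If $V=0$ and $r>0$, then $P=0$.

\begin{Definition}
Let $\Sigma$ be a regular fan with support $C$ such that on each maximal cone $\sigma$ the function $P$ is a polynomial $P_\sigma$, and each $h_\beta$ is a linear form $h_{\beta,\sigma}$. Let $m_1,\ldots,m_r$ be the basis of $M$ dual to the primitive generators of $\sigma$. For $\xi,\zeta\in M_{\mathbb R}^*$ put
\[
F_\sigma(\xi,\zeta)=\frac{P_\sigma(\xi-\zeta)}{\prod_im_i(\xi-\zeta)}\prod_{\alpha>0}
\Big(1-\frac{h_{-\alpha,\sigma}(\xi-\zeta)}{\alpha(\xi)}\Big)\Big(1+\frac{h_{\alpha,\sigma}(\xi-\zeta)}{\alpha(\zeta)}\Big),
\]
\[
\nu(G,V)=\sum_{\sigma}\ \sum_{\mathsf w,\mathsf w'\in W}F_\sigma(\mathsf w\xi,\mathsf w'\zeta).
\]
\end{Definition}

The expression $1/\prod m_i$ is additive under regular subdivisions of a cone \cite{Bri97}, so $\nu$ does not depend on $\Sigma$. It is part of the results below that this rational function is a constant integer.

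\begin{Theorem}\label{A}
Let $p>0$. For every representation $V$ and generic $f\in E_V$,
\[
\chi\big(G,\cL_\psi(f)\big)=(-1)^n\,\nu(G,V).
\]
If $\rho$ has finite kernel, then $H^i_c(G,\cL_\psi(f))$ vanishes for $i\neq n$ and has dimension $\nu(G,V)$ for $i=n$.
\end{Theorem}

For $I\subset\{1,\ldots,k\}$ let $\Gamma_I$ be the reduced normal subgroup of elements which act by a scalar on each $V_i$, $i\in I$. Its identity component $\Gamma_I^0$ is reductive. Let $\ind(I)$ be the number of components of $\Gamma_I$, and let $\Def(I)=n-\dim\Gamma_I-|I|$ be the \emph{defect}. Among the subsets of minimal defect there is a smallest one, the \emph{essential subcollection} $J$, which may be empty. Let $y_i$ be the coordinate characters of $\Gm^I$, and put $V_I=\bigoplus_{i\in I}V_i\otimes y_i$.

\begin{Theorem}\label{B}
In every characteristic, for any $V_1,\ldots,V_k$ and generic $\bs\in R$,
\[
\chi(Z_\bs)=\ind(J)\sum_{I\subset J^c}(-1)^{\dim\Gamma_J+|I|}\ \nu\big(\Gamma_J^0\times\Gm^I,\ V_I\big).
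\]
\end{Theorem}

When $Z_\bs$ is finite, this is the number of distinct roots. Under a mild assumption we also obtain all Betti numbers (Corollary~\ref{betti}). For $p=0$ these Euler characteristics can also be computed from \cite{Kir07} and \cite{Mon}; the new content is in positive characteristic. We do not treat other spherical homogeneous spaces.

As an illustration let $G=\SL_2$, let $p$ be odd, and let $V$ be the $m$-th symmetric power of the standard representation. The bound of \cite{FL,FLL} is $2m^3$. The exact value is $2m^3-4m^2+4m$ if $p\nmid m$, and $2(m-2)^3$ if $p\mid m$.

\smallskip\noindent
{\bf Structure of the paper and related work.} In Section~\ref{double} we reduce Theorem~\ref{A} to a self-intersection number of the diagonal in a partial compactification of $G\times G$. This way of computing Euler characteristics comes from the ramification theory of Kato, Abbes and Saito \cite{Kato,KS,AbS,Sai}. Their dilatation of the logarithmic product has the same depth in all directions, and the sheaf is assumed to be clean. Our space has a different depth in each direction. Near the diagonal it is smooth only up to a universal homeomorphism, and the degrees of these homeomorphisms produce the $p$-adic factors in $\nu$. Valuations of determinants of weights play a related role for algebraic matroids \cite{BDP}.

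In Section~\ref{local} we describe this space near the diagonal. We then compute the self-intersection by localization, a method used for Chern classes in \cite{BJ}. Section~\ref{vanish} contains the vanishing theorem which replaces transversality, and the proof of Theorem~\ref{A}. Theorem~\ref{B} is proved in Section~\ref{zero}, and Section~\ref{ex} contains examples.

\section{The diagonal in a compactification of $G\times G$}\label{double}
In this section and the next two we assume that $p>0$ and that $\rho$ has finite kernel. The latter means that the weights of $V$ span $M_{\mathbb R}$.

\subsection{Background}
We first choose a convenient fan.

\begin{Lemma}\label{fan}
The fan $\Sigma$ can be chosen so that every maximal cone $\sigma$ has the following properties.
\begin{enumerate}
\item[(i)] No weight of $V$ changes sign on $\sigma$.
\item[(ii)] $h_{\beta,\sigma}=\lambda_\beta/q_\beta$, where either $(\lambda_\beta,q_\beta)=(0,1)$, or $\lambda_\beta\neq0$, $q_\beta$ is a power of $p$, and $b_\beta(\lambda_\beta,q_\beta)\ne0$.
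\item[(iii)] Let $\mathcal A_\sigma$ be the set of weights which are positive in the interior of $\sigma$. Its span has a basis $a_1,\ldots,a_{r'}\in\mathcal A_\sigma$ such that every $a=\sum c_ia_i\in\mathcal A_\sigma$ satisfies
\begin{equation}\label{opt}
|c_i|_p\,\langle w,a\rangle\le\langle w,a_i\rangle\qquad(w\in\sigma,\ 1\le i\le r').
\end{equation}
\end{enumerate}
Moreover $P_\sigma=|\det(a_1,\ldots,a_r)|_p\,a_1\cdots a_r$ if $r'=r$, and $P_\sigma=0$ otherwise.
\end{Lemma}
\begin{proof}
Take a regular subdivision of $C$ on whose cones the following finitely many linear forms do not change sign: the weights; the differences of the points $\lambda/j$ which define the $\Delta_\beta$; and the forms $a_i-|c_i|_p\,a$, for all expansions $a=\sum c_ia_i$ of a weight in linearly independent weights. This gives (i).

Let $q$ be the largest power of $p$ dividing $j$. Then $e_\beta^{(j)}$ is a non-zero multiple of $e_\beta^{(q)}e_\beta^{(j-q)}=e_\beta^{(j-q)}e_\beta^{(q)}$. Hence $b_\beta(\lambda,j)\ne0$ implies $b_\beta(\lambda,q)\ne0$, which gives (ii).

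For (iii), fix an interior point $w$ and take a basis which maximizes $|\det|_p\prod\langle w,a_i\rangle$. Exchanging $a_i$ for $a$ shows that (\ref{opt}) holds at $w$, and therefore on $\sigma$. Conversely, (\ref{opt}) and the ultrametric inequality, applied to the expansion of a determinant, show that this basis is maximizing on all of $\sigma$.
\end{proof}

Write $G^2=G\times G$. It acts on $G$ by $(g_1,g_2)g=g_1gg_2^{-1}$, and in the same way on $\End(V)$. Let $U^-,U$ be the maximal unipotent subgroups normalized by $T$ with negative and positive roots. Let $X$ be the toroidal embedding of $G$ with fan $\Sigma$. It exists in every characteristic and has the following properties \cite[\S6.2]{BK}.

The variety $X$ is smooth and complete, and $X\setminus G=\bigcup D_i$ has simple normal crossings. The strata are the $G^2$-orbits $O_\tau$, $\tau\in\Sigma$, and $O_\tau$ has codimension $\dim\tau$. For a maximal cone $\sigma$ let $S_\sigma\supset T$ be the affine space with coordinates $s^{-m_1},\ldots,s^{-m_r}$. The product map extends to an open immersion of $X_\sigma=U^-\times S_\sigma\times U$ into $X$. For a face $\tau$ of $\sigma$ we have $O_\tau\cap X_\sigma=U^-\times Ts_\tau\times U$. Here $s_\tau=\lim_{\varepsilon\to0}w(\varepsilon^{-1})$ for a cocharacter $w$ in the relative interior of $\tau$. The $T\times T$-fixed points of $X$ are the $W\times W$-translates of the points $s_\sigma$, and all these translates are distinct.

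\subsection{The space $Y$}
Let $X*X$ be the logarithmic product \cite[\S1.1]{KS}. A point of it is a pair $(x,y)\in X\times X$ together with isomorphisms $\cO(D_i)_x\cong\cO(D_i)_y$ which match the canonical sections. It is smooth, it contains $G\times G$ as a dense open set, and the diagonal lifts to it. The group $G^2$ acts on each of the two factors separately. Put $\Omega=U^-\times T\times U$. The part of $X*X$ over $X_\sigma\times X_\sigma$ is $X_\sigma\times\Omega$, with coordinates
\begin{equation}\label{chart}
x=(a^-,s,a^+),\qquad\omega=(u^-,t,u),\qquad y=(a^-u^-,\,st,\,ua^+).
\end{equation}
The diagonal is given by $\omega=1$.

\begin{Definition}
Let $Y\subset(X*X)\times\End(V)$ be the closure of the graph of the map
\[
\mu:G\times G\to\End(V),\qquad\mu(x,y)=\rho(y)-\rho(x).
\]
Let $\wY$ be the normalization of $Y$, and $\pi:\wY\to X$ the first projection.
\end{Definition}

We have $\pi^{-1}(G)=G\times G$. The diagonal extends to a section $X\to Y$ on which $\mu=0$. The closure of the diagonal in $\wY$ is finite and birational over $X$, so this section lifts uniquely to a section $\delta:X\to\wY$.

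Suppose that $\rho$ is regular along $D_i$, and let $w_i$ be the primitive generator of the corresponding ray. Then no weight is positive on $w_i$. Since the weights span, $\det\rho$ vanishes along $D_i$ to the order $-\sum_\lambda\langle w_i,\lambda\rangle\dim V_\lambda>0$. Fix a Kummer sheaf $\cK$ on $\Gm$ whose order is a power of $\ell$ larger than all these orders. For $c\in\End(V)^*$ put
\[
\cL_c=\cL_\psi(f_c)\otimes\cK(\det\rho).
\]
The sheaves $\cL_c$ and $\cL_\psi(f_c)$ have isomorphic reductions modulo $\ell$, hence equal Euler characteristics.

The function $\theta=\det\rho(y)/\det\rho(x)$ is a unit on $X*X$. So $\cH_c=\cL_\psi(c\circ\mu)\otimes\cK(\theta)$ is a lisse sheaf on $Y$ and on $\wY$. It extends $\cL_c^\vee\boxtimes\cL_c$, and it is trivial along $\delta$.

\begin{Lemma}\label{trace}
Suppose that the cycle class of the diagonal of $G\times G$ extends to a class $\cl\in H^{2n}_{\delta(X)}(\wY,\Lambda)$. Suppose also that $R\Gamma_c(\wY_x,\cH_c)=0$ for all $x\in X\setminus G$. Then $\chi(G,\cL_c)=\int_X\delta^*\cl$.
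\end{Lemma}
\begin{proof}
Since $\delta^*\cH_c$ is trivial and $X$ is complete, $\cl$ defines a class $\kappa\in H^{2n}_c(\wY,\cH_c)$ with $\delta^*\kappa=\delta^*\cl$. The complex $R\pi_!\cH_c$ vanishes outside $G$, so
\[
H^*_c(\wY,\cH_c)=H_c^*(G,\cL_c^\vee)\otimes H_c^*(G,\cL_c).
\]
Write $\kappa=\sum\kappa_i\otimes\eta_i$, where $(\eta_i)$ is a homogeneous basis of $H_c^*(G,\cL_c)$. Then $\int_X\delta^*\kappa=\sum\int_G\kappa_i\cup\eta_i$, and this depends only on the images of the $\kappa_i$ in $H^*(G,\cL_c^\vee)$.

The image of $\kappa$ in $H^*(G,R\pi_!\cH_c)=H^*(G,\cL_c^\vee)\otimes H_c^*(G,\cL_c)$ is the class of the diagonal. Thus the images of the $\kappa_i$ form the Poincar\'e dual basis. As in the Lefschetz trace formula, the sum equals $\sum(-1)^{\deg\eta_i}$.
\end{proof}

\section{Local structure and self-intersection of the diagonal}\label{local}
In this section we construct the class $\cl$ and compute its degree. Fix a maximal cone $\sigma$.

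\subsection{The basic estimate}
Complete $a_1,\ldots,a_{r'}$ to a basis $a_1,\ldots,a_r$ of $M_{\mathbb Q}$ by arbitrary elements of $M$. Put $\lambda_i=a_i$ for $i\le r'$ and $\lambda_i=0$ for $i>r'$. Write $u^-$ and $u$ as ordered products of elements $u_\beta(z_\beta)$, and define functions on $\Omega$ by
\[
g_\beta=z_\beta^{q_\beta}\quad(\beta\in\Phi),\qquad g_i=t^{a_i}-1\quad(1\le i\le r).
\]
This gives $n$ pairs $(\lambda_\iota,g_\iota)$, indexed by $\iota\in\Phi\sqcup\{1,\ldots,r\}$. Each $\lambda_\iota$ is non-negative on $\sigma$, so $s^{-\lambda_\iota}$ is regular on $S_\sigma$. An isogeny of tori is a purely inseparable isogeny followed by an \'etale one. Hence $g=(g_\iota):\Omega\to\A^n$ is a finite flat universal homeomorphism of degree
\[
d=|\det(a_1,\ldots,a_r)|_p^{-1}\prod_\beta q_\beta,
\]
followed by an \'etale map.

Let $K$ be an algebraic closure of $\Bbbk(\!(\varepsilon)\!)$, with valuation ring $\cO$. The sign $\equiv$ and a bar refer to reduction modulo the maximal ideal. We give $\End(V)\otimes K$ the norm with unit ball $\End(V)\otimes\cO$.

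\begin{Lemma}\label{estimate}
Let $s\in T(K)\cap S_\sigma(\cO)$, and let $\omega\in\Omega(\cO)$ satisfy $\omega\equiv1$. Put
\[
m=\rho(u^-stu)-\rho(s),\qquad v_\iota=s^{\lambda_\iota}g_\iota(\omega).
\]
Then $m$ is integral if and only if all $v_\iota$ are integral. In that case $\bar v_\iota=\varphi_\iota(\bar m)$, for linear forms $\varphi_\iota$ which do not depend on $s$ and $\omega$.
\end{Lemma}
\begin{proof}
Write $(u^-t,u^{-1})=\gamma_1\cdots\gamma_l$, where each factor is $(t,1)$, or $(u_\beta(z_\beta),1)$ with $\beta<0$, or $(1,u_\beta(z_\beta)^{-1})$ with $\beta>0$. Then
\[
m=\sum_i\gamma_1\cdots\gamma_{i-1}\big(\gamma_i\rho(s)-\rho(s)\big).
\]
Dropping the factors $\gamma_1\cdots\gamma_{i-1}$ gives
\begin{equation}\label{lead}
m'=\sum_{\beta,\ \lambda,\ j\ge1}s^\lambda z_\beta^j\,b_\beta(\lambda,j)+\sum_\lambda s^\lambda(t^\lambda-1)\,\pi_\lambda.
\end{equation}
Distinct roots lie on distinct rays. So the non-zero matrices in (\ref{lead}) lie in distinct blocks $\operatorname{Hom}(V_{\lambda'},V_{\lambda''})$, and $|m'|$ is the largest absolute value of their coefficients. Since all $\gamma_i\equiv1$, either $|m-m'|<|m'|$ or $m=m'=0$. Thus $m$ is integral exactly when all these coefficients are, and then $m\equiv m'$.

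If $\lambda_\iota\neq0$, then $v_\iota$ is one of the coefficients. If $\lambda_\iota=0$, then $v_\iota\equiv0$. This proves one implication and the last claim.

Conversely, let all $v_\iota$ be integral. Define $w\in\sigma$ by $\log|s^\lambda|=\langle w,\lambda\rangle$. Then $-\log|z_\beta|\ge h_\beta(w)$, so the coefficients of the first sum are integral. In the second sum we need only consider the weights $a$ with $\langle w,a\rangle>0$, and these lie in $\mathcal A_\sigma$. The function $\mathrm v(a)=-\log|t^a-1|$ on $M$ satisfies
\[
\mathrm v(a+a')\ge\min(\mathrm v(a),\mathrm v(a')),\qquad \mathrm v(ja)=\mathrm v(a)/|j|_p\quad(j\ne0),
\]
because $t\equiv1$ and $K$ has characteristic $p$. For $a=\sum c_ia_i$ we clear denominators and use (\ref{opt}):
\[
\mathrm v(a)\ge\min_{c_i\neq0}\frac{\mathrm v(a_i)}{|c_i|_p}\ge\min_{c_i\neq0}\frac{\langle w,a_i\rangle}{|c_i|_p}\ge\langle w,a\rangle.\qedhere
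\]
\end{proof}

\subsection{A model near the diagonal}
Consider
\[
Y''=\{(x,\omega,v)\in X_\sigma\times\Omega\times\A^n\ \mid\ g_\iota(\omega)=s^{-\lambda_\iota}v_\iota\text{ for all }\iota\}.
\]
Its projection to $X_\sigma\times\A^n$ is a base change of $g$. So it factors as a finite flat universal homeomorphism $Y''\to Y'''$ followed by an \'etale map. The part of $Y''$ over $G$ is $(X_\sigma\cap G)\times\Omega$, and by flatness $Y''$ is integral.

Let $Y'$ be the normalization of $Y''$. Since $Y'''$ is normal and the extension of function fields is purely inseparable, $Y'\to Y'''$ is a universal homeomorphism. In particular, \emph{$Y'\to X_\sigma$ is a universal homeomorphism followed by a smooth map.}

Let $Z\subset Y'$ be the reduced locus $\omega=1$. For $x\in X_\sigma$, the functions $v_\iota$ with $s^{-\lambda_\iota}(x)=0$ give a universal homeomorphism from the fibre $Z_x$ onto an affine space. The other $v_\iota$ vanish on $Z_x$.

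\begin{Proposition}\label{model}
The birational map $Y'\dashrightarrow\wY$ is an open immersion on a neighbourhood $Y_\sigma$ of $Z$. One can take $Y_\sigma$ stable under the diagonal action of $T\times T$, and such that the set $\{v=0\}\subset Y_\sigma$ equals $\delta(X_\sigma)$.
\end{Proposition}
\begin{proof}
In the coordinates (\ref{chart}) we have $\mu=\rho(a^-)\,m\,\rho(a^+)$. Suppose that $\mu$ is not regular at a point of $Z$. Since $Y'$ is normal, a polar divisor of $\mu$ passes through this point. Then there is a curve germ centred at the point, lying generically over $G$, along which $\mu$ has a pole. This contradicts Lemma~\ref{estimate}. So $Y'\to Y$ is a morphism near $Z$, and it lifts to $\wY$.

Applying Lemma~\ref{estimate} along curve germs, we get
\begin{equation}\label{recover}
v_\iota=\varphi_\iota\big(\rho(a^-)^{-1}\mu\,\rho(a^+)^{-1}\big)\quad\text{on }Z.
\end{equation}
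The image of a point in $Y$ determines $x$, $\omega$ and $\mu$. So the fibre of $Y'\to Y$ through a point of $Z$ is that single point. By Zariski's main theorem, $Y'\to\wY$ is an open immersion on its quasi-finite locus. This locus is open, is $T\times T$-stable, and contains $Z$.

The set $v=0$ is a disjoint union of copies of $X_\sigma$, indexed by the points of $g^{-1}(0)$. The copy with $\omega=1$ is the closure of the diagonal. We remove the others.
\end{proof}

\subsection{The self-intersection number}
The $G^2$-translates of the charts $X_\sigma$ cover $X$. So near $\delta(X)$ the variety $\wY$ is locally universally homeomorphic to a smooth variety of dimension $2n$. Hence $\delta^!\Lambda[2n]$ is a local system of rank one on $X$. The cycle class trivializes it over $G$, and the trivialization extends because $X$ is normal. This defines the class $\cl$ required in Lemma~\ref{trace}.

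\begin{Proposition}\label{euler}
$\int_X\delta^*\cl=(-1)^n\nu(G,V)$.
\end{Proposition}
\begin{proof}
The cohomology of $\wY$ with supports in $\delta(X)$ starts in degree $2n$. So $\cl$ lifts uniquely to $T\times T$-equivariant cohomology, and the lift is invariant under $W\times W$. We write equivariant parameters as linear forms in $(\xi,\zeta)$. The coordinates $v_\iota$ on $Y_\sigma$ are scaled with the weights
\[
\lambda_i(\xi-\zeta),\qquad\lambda_{-\alpha}(\xi-\zeta)-q_{-\alpha}\alpha(\xi),\qquad\lambda_\alpha(\xi-\zeta)+q_\alpha\alpha(\zeta)\qquad(\alpha>0).
\]
Let $[0]$ be the equivariant class of the origin of $\A^n$. Its pullback $v^*[0]$ is supported on $\delta(X_\sigma)$, so it is a constant multiple of $\cl$. Over $G$ the scheme $v=0$ has multiplicity $d$ along the diagonal. Therefore $v^*[0]=d\cdot\cl$.

It follows that the restriction of $\delta^*\cl$ to $s_\sigma$ is the product of the weights divided by $d$. By Lemma~\ref{fan} this is
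\[
P_\sigma(\xi-\zeta)\prod_{\alpha>0}\big(h_{-\alpha,\sigma}(\xi-\zeta)-\alpha(\xi)\big)\big(h_{\alpha,\sigma}(\xi-\zeta)+\alpha(\zeta)\big).
\]
If $r'<r$, both expressions are zero. The tangent weights of $X$ at $s_\sigma$ are $-m_i(\xi-\zeta)$, $-\alpha(\xi)$ and $\alpha(\zeta)$. So $s_\sigma$ contributes $(-1)^rF_\sigma(\xi,\zeta)$ to the localization formula. We sum over all fixed points and use $r\equiv n\pmod2$.
\end{proof}

\section{Vanishing on the boundary}\label{vanish}
In this section we verify the second hypothesis of Lemma~\ref{trace} for generic $c$. Fix a non-zero cone $\tau\in\Sigma$, a maximal cone $\sigma\supset\tau$, and a cocharacter $w$ in the relative interior of $\tau$. Call the orbit $O_\tau$ \emph{wild} if some weight of $V$ is positive on $w$, and \emph{tame} otherwise. Call an index $\iota$ \emph{wild} if $\langle w,\lambda_\iota\rangle>0$, and let $e$ be the number of wild indices.

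\subsection{Tame orbits}
\begin{Lemma}\label{tame}
If $O_\tau$ is tame, then $R\Gamma_c(\wY_x,\cH_c)=0$ for all $x\in O_\tau$ and all $c$.
\end{Lemma}
\begin{proof}
By Lemma~\ref{fan}(i), all weights are non-positive on $\tau$. So $\rho$ is regular near $O_\tau$. The second projection maps the fibre of $X*X$ over $x$ to $O_\tau$. Hence $\mu$ is regular near this fibre, and $\wY$ coincides with $X*X$ there.

The fibres of $\wY_x\to O_\tau$ are tori, with one coordinate for each $D_i$ containing $O_\tau$. On such a torus $\mu$ is constant, and $\theta$ is a monomial whose exponents are, up to sign, the orders of $\det\rho$ along these $D_i$. By the choice of $\cK$, the sheaf $\cH_c$ is a non-trivial Kummer sheaf on the torus, so it has no cohomology.
\end{proof}

\subsection{Limit spaces}
Let $x\in X$, and let $\hat x\in G(K)$ reduce to $x$. Consider the matrices $\gamma\rho(\hat x)-\rho(\hat x)$ with $\gamma\in G^2(\cO)$ and $\gamma\equiv1$. Let $Q(\hat x)\subset\End(V)$ be the set of reductions of those which are integral.

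\begin{Lemma}\label{limit}
The set $Q(\hat x)$ depends only on $x$. Denoting it by $Q_x$, we have $Q_{\gamma x}=\gamma Q_x$ for $\gamma\in G^2$. For $x=s_\tau$ the set $Q_x$ is closed, and $\mu:Z_x\to Q_x$ is a universal homeomorphism. In particular $Q_x$ is irreducible of dimension $e$.
\end{Lemma}
\begin{proof}
The construction is equivariant, so we may take $x=s_\tau$. We show that $Q(\hat x)=\mu(Z_x)$.

If $\gamma\equiv1$, then $(\hat x,\gamma\hat x)$ is an $\cO$-point of $X*X$ congruent to the diagonal, so its coordinate $\omega$ satisfies $\omega\equiv1$. If $\gamma\rho(\hat x)-\rho(\hat x)$ is integral, Lemma~\ref{estimate} gives an $\cO$-point of $Y''$. It lifts to $Y'$ and reduces to a point of $Z_x$. Hence $Q(\hat x)\subset\mu(Z_x)$.

Conversely, recall that $Y'\to X_\sigma\times\A^n$ is a finite universal homeomorphism followed by an \'etale map. The ring $\cO$ is henselian and $K$ is algebraically closed. So every point of $Z_x$ is the reduction of an $\cO$-point of $Y'$ over $\hat x$. For this point $\omega\equiv1$ and $y=\gamma\hat x$, where
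\begin{equation}\label{gamma}
\gamma=\big(a^-u^-t\,(a^-)^{-1},\ (a^+)^{-1}u^{-1}a^+\big)\equiv1.
\end{equation}
This proves the other inclusion.

By (\ref{recover}), the universal homeomorphism $Z_x\to\A^e$ given by the wild coordinates factors through $\mu:Z_x\to\End(V)$. So this map is finite and radicial.
\end{proof}

\begin{Lemma}\label{criterion}
If $\cL_\psi(c)$ is not constant on $Q_x$, then $R\Gamma_c(\wY_x,\cH_c)=0$.
\end{Lemma}
\begin{proof}
By equivariance let $x=s_\tau$. Let $j:G\times G\to Y$ be the inclusion. The direct image of $\Lambda$ under $\wY\to Y$ is the sheaf $j_*\Lambda$. So we must show that the complex $\mathcal C=R\Gamma_c(Y_x,\cH_c\otimes j_*\Lambda)$ vanishes.

Formula (\ref{gamma}) defines a morphism $\gamma:Y_\sigma\to G^2$. Define an automorphism of $Y_\sigma\times_X\big((X*X)\times\End(V)\big)$ over $Y_\sigma$ by
\[
\Theta\big(\eta;\,(x',y),\,m\big)=\big(\eta;\,(x',\gamma(\eta)y),\ \gamma(\eta)m+\mu(\eta)\big).
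\]
Over $G$ we have $\mu(\eta)=\gamma(\eta)\rho(x')-\rho(x')$, so $\Theta$ preserves the equation $m=\rho(y)-\rho(x')$. The map $Y_\sigma\to X$ is a universal homeomorphism followed by a smooth map, so it is universally open. Hence the part of $Y_\sigma\times_XY$ over $G$ is dense, and $\Theta$ preserves $(Y_\sigma\times_XY)_{\rm red}$.

By smooth base change, the pullback of $j_*\Lambda$ to $Y_\sigma\times_XY$ is the direct image of $\Lambda$ from the part over $G$. It is therefore $\Theta$-invariant.

Now restrict to $Z_x\times Y_x$. There $\gamma=1$, and $\Theta$ only adds $\mu(\eta)$ to $m$. Thus $\Theta^*$ takes $\Lambda\boxtimes(\cH_c\otimes j_*\Lambda)$ to $\mu^*\cL_\psi(c)\boxtimes(\cH_c\otimes j_*\Lambda)$. Pushing forward to $Z_x$ gives an isomorphism of complexes
\[
\Lambda\otimes\mathcal C\cong\mu^*\cL_\psi(c)\otimes\mathcal C.
\]
If $\mathcal C\ne0$, then $\mu^*\cL_\psi(c)$ is constant on $Z_x$. By Lemma~\ref{limit} this contradicts the hypothesis.
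\end{proof}

\subsection{Wild orbits}
The next proposition takes the place of the Bertini theorem.

\begin{Proposition}\label{bertini}
Let $O_\tau$ be wild. For generic $c$, the sheaf $\cL_\psi(c)$ is non-constant on $Q_x$ for every $x\in O_\tau$.
\end{Proposition}
\begin{proof}
Put $x=s_\tau$, $\hat x=w(\varepsilon^{-1})$ and $D=\dim\End(V)$. Let $B$ be the set of $c$ for which $\cL_\psi(c)$ is constant on $Q_x$. We must show that $G^2B$ is not dense.

\emph{Step 1: $\dim\overline B\le D-e$.} The complex $\Lambda_{Q_x}[e]$ on $\End(V)$ lies in perverse degrees $\le0$. Hence so does its Fourier transform \cite[\S1.3]{Lau}. The cohomology sheaf of the transform in degree $e-D$ has stalks $H_c^{2e}(Q_x,\cL_\psi(c))$. These are non-zero on $B$, and the support of this sheaf has dimension at most $D-e$.

\emph{Step 2: the stabilizer of $Q_x$.} Let $N\subset G^2$ be this stabilizer. By Lemma~\ref{limit} it contains the stabilizer of $x$.

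It also contains every $\gamma_0\in G^2(\Bbbk)$ for which $\gamma_0\rho(\hat x)-\rho(\hat x)$ is integral. Indeed, in that case $m_0=\gamma_0^{-1}\rho(\hat x)-\rho(\hat x)$ is integral too. If $\gamma\equiv1$ and $m=\gamma\rho(\hat x)-\rho(\hat x)$ is integral, then
\[
\gamma_0\gamma\gamma_0^{-1}\rho(\hat x)-\rho(\hat x)=\gamma_0(m+\gamma m_0-m_0)\equiv\gamma_0m.
\]

If a root $\beta$ is not wild, then $h_\beta(w)=0$. So $N$ contains the root subgroup of $\beta$, acting on the left for $\beta<0$ and on the right for $\beta>0$. Next let $T_1$ be the identity component of the common kernel of the $a_i$ with $i$ wild. By (\ref{opt}), every weight positive on $w$ is a linear combination of these $a_i$. Such a weight is therefore trivial on $T_1$, and $N$ contains $T_1\times1$.

\emph{Step 3: the dimension count.} The number of non-wild roots plus $\dim T_1$ equals $n-e$. The stabilizer $T_\tau\subset T$ of $s_\tau$ is a torus of dimension $\dim\tau$. Since $O_\tau$ is wild, some $i\le r$ is wild, and so the cocharacter $w$ of $T_\tau$ does not lie in $T_1$. Hence $\dim(T_1\cap T_\tau)\le\dim\tau-1$. In the chart $X_\sigma$ we now see that
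\[
\dim Nx\ge(n-e)-(\dim\tau-1)=\dim O_\tau-e+1.
\]
As $N$ contains the stabilizer of $x$, this gives $\dim G^2/N\le e-1$. The set $\overline B$ is $N$-stable, so
\[
\dim G^2\overline B\le(e-1)+(D-e)<D.\qedhere
\]
\end{proof}

\subsection{Exponential sums}
\begin{proof}[Proof of Theorem~\ref{A}]
Suppose first that the kernel of $\rho$ is infinite. Then the weights do not span, so $P=0$ and $\nu=0$. Also $f$ factors through a $\Gm$-torsor $G\to G/\Gm$, so the Euler characteristic is zero.

Let the kernel be finite. There are finitely many orbits. By Lemmas~\ref{tame} and~\ref{criterion} and Proposition~\ref{bertini}, the hypotheses of Lemma~\ref{trace} hold for generic $c$. Proposition~\ref{euler} then gives the formula.

Finally, $\rho:G\to\End(V)$ is affine and quasi-finite, so $\rho_!\Lambda[n]$ is perverse \cite[4.1.3]{BBD}. Its Fourier transform is perverse as well, as noted in \cite{FL}. On a dense open set the transform is therefore a local system in a single degree. Its stalk at $c$ is $R\Gamma_c(G,\cL_\psi(f_c))[n+D]$, and this gives the vanishing.
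\end{proof}

\begin{Corollary}
Let $G$ and $\rho$ be defined over a finite field, and let $\rho$ have finite kernel. There is a dense open subset of $E_V$ such that each of its points $f$ over a finite extension $\mathbb F_q$ satisfies
\[
\Big|\sum_{g\in G(\mathbb F_q)}\psi\big(\operatorname{Tr}_{\mathbb F_q/\mathbb F_p}f(g)\big)\Big|\le\nu(G,V)\,q^{n/2}.
\]
The $L$-function of this sum, raised to the power $(-1)^{n+1}$, is a polynomial of degree exactly $\nu(G,V)$. If $0$ is an interior point of the weight polytope, for instance if $G$ is semisimple, then all reciprocal roots have absolute value $q^{n/2}$.
\end{Corollary}
\begin{proof}
The first two claims follow from Theorem~\ref{A}, the trace formula and Deligne's bound on weights \cite{De}. If $0$ is an interior point, then every boundary orbit is wild. So $\rho(\hat x)$ is integral only for $\hat x\in G(\cO)$, and $\rho:G\to\End(V)$ is finite. Then $\rho_!\Lambda[n]$ is pure, and so is its Fourier transform.
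\end{proof}

\section{Generic non-empty zero set}\label{zero}
In this section $p$ is arbitrary.

\subsection{Reduction to a generically consistent collection}
We have $\Gamma_{I\cup I'}=\Gamma_I\cap\Gamma_{I'}$ and $\Gamma_I\Gamma_{I'}\subset\Gamma_{I\cap I'}$. So the defect is submodular, and the subsets of minimal defect are closed under intersection. This shows that $J$ exists.

Over $\mathbb C$ the next statement is contained in \cite{Mon}. The proof there uses generic smoothness, which we replace by a dimension count. Let $R_J$ be the consistency variety of the subcollection $J$, and put $\E_{J^c}=\prod_{i\notin J}E_{V_i}$.

\begin{Proposition}\label{reduce}
The zero set of a generic system in $R_J$ is a single coset of $\Gamma_J$, and $R=R_J\times\E_{J^c}$.
\end{Proposition}
\begin{proof}
Let $\E(1)\subset\E$ be the space of systems which vanish at $1\in G$. By translation, the incidence variety $\{(g,\bs)\mid g\in Z_\bs\}$ is isomorphic to $G\times\E(1)$. It is irreducible of dimension $\dim\E+n-k$, and it dominates $R$. So we may study a generic $\bs\in\E(1)$.

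Let $G(I)\subset\Gamma_I$ be the set of elements which are scalar on $V_i$ exactly for $i\in I$. For $g\in G(I)$, the equations $s_i(g)=0$ with $i\notin I$ are independent linear conditions on $\E(1)$. So for generic $\bs\in\E(1)$,
\begin{equation}\label{count}
\dim\big(Z_\bs\cap G(I)\big)\le\dim\Gamma_I-(k-|I|)=n-k-\Def(I).
\end{equation}
Hence $\dim Z_\bs\le n-k-\Def(J)$, which gives $\operatorname{codim}R\le-\Def(J)$.

Now apply (\ref{count}) to the collection $J$ alone. For $I\subsetneq J$ the corresponding piece of the zero set has dimension at most $n-|J|-\Def(I)<\dim\Gamma_J$. But this piece is a union of cosets of $\Gamma_J$, so it is empty. The zero set is therefore $\Gamma_J$, and $\operatorname{codim}R_J=-\Def(J)$. Since $R\subset R_J\times\E_{J^c}$ and the right side is irreducible, the two varieties are equal.
\end{proof}

\subsection{Euler characteristic and Betti numbers}
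\begin{proof}[Proof of Theorem~\ref{B}]
Put $\Gamma=\Gamma_J^0$ and $l=|J^c|$. Fix a generic system in $R_J$. Its zero set is a disjoint union of $\ind(J)$ translates of $\Gamma$. On each of them the remaining series restrict, after translation, to the spaces of matrix coefficients of the $V_i|_\Gamma$.

The numbers $\dim H^j_c(Z_\bs,\Lambda)$ are constructible functions of $\bs$. By Proposition~\ref{reduce}, their generic values on $R$ are $\ind(J)$ times those of the zero set $Z'\subset\Gamma$ of generic matrix coefficients $s_i$ of $V_i|_\Gamma$, $i\in J^c$.

Let $p>0$. We use the Cayley trick. Integration along the fibres of $\Gamma\times\A^l\to\Gamma$ gives
\begin{equation}\label{cayley}
R\Gamma_c\Big(\Gamma\times\A^l,\ \cL_\psi\Big(\sum_{i\in J^c}y_is_i\Big)\Big)=R\Gamma_c(Z',\Lambda)[-2l].
\end{equation}
Stratify $\A^l$ by the tori $\Gm^I$, $I\subset J^c$. On $\Gamma\times\Gm^I$ the function $\sum y_is_i$ is a generic matrix coefficient of $V_I$. So Theorem~\ref{A} gives the formula.

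Let $p=0$. Spread out $\Gamma$, its maximal torus and the $V_i$ over a finitely generated ring, and localize this ring. We may arrange that $\ell$ and all non-zero determinants of weights of the $V_I$ are units. We may also arrange that each non-zero matrix $b_\beta(\lambda,j)$ stays non-zero at every closed point. Then the numbers $\nu$ are the same at all closed points as in characteristic zero.

The cohomology sheaves of the universal family of zero sets are lisse on a dense open subset of the space of systems over this ring. This subset meets the generic fibre and some closed fibre. Hence the generic Betti numbers over these two fibres agree, and the formula follows from the case $p>0$.
\end{proof}

\begin{Corollary}\label{betti}
Suppose that for each $i\notin J$ only finitely many elements of $\Gamma=\Gamma_J^0$ act on $V_i$ by scalars. Put $l=|J^c|$ and $n'=\dim\Gamma-l$. For generic $\bs\in R$,
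\[
H^j_c(Z_\bs,\Lambda)=0\quad(j<n'),\qquad\dim H^j_c(Z_\bs,\Lambda)=\ind(J)\dim H_c^{j+2l}(\Gamma,\Lambda)\quad(j>n').
\]
The remaining Betti number is determined by Theorem~\ref{B}.
\end{Corollary}
\begin{proof}
As above, it suffices to treat $Z'$ for $p>0$. The set $Z'$ is cut out by $l$ equations in a smooth affine variety, so Artin's vanishing theorem gives the first claim.

For $I\neq\varnothing$ the representation $V_I$ has finite kernel. By Theorem~\ref{A}, the stratum $\Gamma\times\Gm^I$ contributes nothing to the left side of (\ref{cayley}) in degrees above $\dim\Gamma+l$. In these degrees, restriction to the stratum $y=0$ is therefore an isomorphism. This is the second claim.
\end{proof}

\section{Examples}\label{ex}
\subsection{The group $\SL_2$}
Here $M=\mathbb Z$, $\alpha=2$, and there is one maximal cone. On it $P=aw$ and $h_{\pm\alpha}=b_\pm w$, where $a$ is the largest prime-to-$p$ part of a positive weight. Summing over the four elements of $W\times W$ gives
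\[
\nu(\SL_2,V)=2a\big((b_+-1)(b_--1)+1\big).
\]
Let $V$ be the $m$-th symmetric power of the standard representation, and let $p\neq2$.

If $p\nmid m$, then $a=b_\pm=m$ and $\nu=2m^3-4m^2+4m$. This agrees with the Euler characteristic of a generic hyperplane section over $\mathbb C$; see \cite{Kir06}.

If $p\mid m$, then $e_{-\alpha}^{(1)}$ kills the highest weight vector. We get $a=b_-=m-2$ and $b_+=m$, so $\nu=2(m-2)^3$. For $m=p=5$ this is $54$. The semisimplification of the same representation has $a=b_\pm=3$ and $\nu=30$. Thus $\nu$ is not determined even by the character of $V$.

Next consider the zero set $Z_s$ of one generic $s\in E_V$. On $\SL_2\times\Gm$ put $A=mw_1+w_2$ and $B=(m-2)w_1+w_2$. Then $P$ is supported on the cone $B\ge0$. On this cone $P=AB$, $h_\alpha=A$ and $h_{-\alpha}=\max(B,|m|_pA)$. Theorem~\ref{B} gives
\[
\chi(Z_s)=2m(m-2)^2+4m(m-1)\,|m|_p.
\]

\subsection{The algebraic torus}
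If $G=T$ there are no roots, and $\nu=\sum_\sigma P_\sigma/(m_1\cdots m_r)$. One may use any simplicial fan on which $P$ is piecewise polynomial. In that case the $m_i$ are inner normals of the facets of $\sigma$, and the term is multiplied by $|\det(m_1,\ldots,m_r)|$.

Take $p=2$ and the weights $a=(0,1)$, $b=(1,1)$, $b-2a=(1,-1)$. We have $P=ab$ on the cone $0\le b\le4a$, and $P=b(b-2a)/2$ on the cone $b\ge\max(0,4a)$. Elsewhere $P=0$. Hence
\[
\nu=\frac{4a}{4a-b}+\frac{2(b-2a)}{b-4a}=2,
\]
while the normalized volume of the convex hull of $0$ and the weights is $3$. This is the drop in rank observed for this support in \cite{RL}.

\begin{thebibliography}{99}\small
\bibitem{AbS} A. Abbes, T. Saito, \emph{The characteristic class and ramification of an $\ell$-adic \'etale sheaf}, Invent. Math. 168 (2007).
\bibitem{AS} A. Adolphson, S. Sperber, \emph{Exponential sums and Newton polyhedra: cohomology and estimates}, Ann. of Math. 130 (1989).
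\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne, \emph{Faisceaux pervers}, Ast\'erisque 100 (1982).
\bibitem{BDP} G. Bollen, J. Draisma, R. Pendavingh, \emph{Algebraic matroids and Frobenius flocks}, Adv. Math. 323 (2018).
\bibitem{Bri89} M. Brion, \emph{Groupe de Picard et nombres caract\'eristiques des vari\'et\'es sph\'eriques}, Duke Math. J. 58 (1989).
\bibitem{Bri97} M. Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups 2 (1997).
\bibitem{BJ} M. Brion, R. Joshua, \emph{Equivariant Chow ring and Chern classes of wonderful symmetric varieties of minimal rank}, Transform. Groups 13 (2008).
\bibitem{BK} M. Brion, S. Kumar, \emph{Frobenius Splitting Methods in Geometry and Representation Theory}, Birkh\"auser, 2005.
\bibitem{De} P. Deligne, \emph{La conjecture de Weil II}, Publ. Math. IH\'ES 52 (1980).
\bibitem{DL} J. Denef, F. Loeser, \emph{Weights of exponential sums, intersection cohomology, and Newton polyhedra}, Invent. Math. 106 (1991).
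\bibitem{FL} L. Fu, X. Li, \emph{Hypergeometric $\mathcal D$-modules and exponential sums for reductive groups}, arXiv:2411.11215.
\bibitem{FLL} L. Fu, X. Li, C. Liu, \emph{Arithmetic hypergeometric $\mathcal D$-modules and exponential sums on reductive groups}, arXiv:2608.00470.
\bibitem{Kato} K. Kato, \emph{Class field theory, $\mathcal D$-modules, and ramification on higher dimensional schemes I}, Amer. J. Math. 116 (1994).
\bibitem{KS} K. Kato, T. Saito, \emph{Ramification theory for varieties over a perfect field}, Ann. of Math. 168 (2008).
\bibitem{KK} K. Kaveh, A. Khovanskii, \emph{Complete intersections in spherical varieties}, Selecta Math. 22 (2016).
\bibitem{Kaz} B. Kazarnovskii, \emph{Newton polyhedra and the Bezout formula for matrix-valued functions of finite-dimensional representations}, Funct. Anal. Appl. 21 (1987).
\bibitem{Kh78} A. Khovanskii, \emph{Newton polyhedra and the genus of complete intersections}, Funct. Anal. Appl. 12 (1978).
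\bibitem{Kir06} V. Kiritchenko, \emph{Chern classes of reductive groups and an adjunction formula}, Ann. Inst. Fourier 56 (2006).
\bibitem{Kir07} V. Kiritchenko, \emph{On intersection indices of subvarieties in reductive groups}, Mosc. Math. J. 7 (2007).
\bibitem{Lau} G. Laumon, \emph{Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES 65 (1987).
\bibitem{Mon} L. Monin, \emph{Overdetermined systems of equations on toric, spherical, and other algebraic varieties}, arXiv preprint, February 2019.
\bibitem{RL} A. Rojas-Le\'on, \emph{On the rank of hypergeometric sheaves on higher dimensional tori}, arXiv:2606.11054.
\bibitem{Sai} T. Saito, \emph{Wild ramification and the characteristic cycle of an $\ell$-adic sheaf}, J. Inst. Math. Jussieu 8 (2009).
\end{thebibliography}
\end{document}
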